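\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Khr}{\operatorname{Khr}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\TB}{\overline{tb}}
\newcommand{\SL}{\overline{sl}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Sharp concordance bounds for Legendrian knots]
{Sharp concordance bounds for Legendrian knots\\
from Floer and Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Thurston--Bennequin number, the largest value of
$tb+|r|$ and the smallest braid index in every smooth concordance class that
contains a connected sum of two-bridge knots, or a fibered alternating knot of
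square-free determinant. For every non-positive alternating knot of square-free
determinant, we improve the bound given by $\tau$ on the whole concordance
class. Our bounds are arbitrarily negative on suitable classes of order two.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$, let $\TB(K)$ and $\SL(K)$ be the maxima of $tb$ and
of $tb+|r|$ over its Legendrian representatives in the standard contact
structure, and let $b(K)$ be its braid index. Plamenevskaya \cite{Pl} proved that
\begin{equation}\label{tau}
\SL(K)\leq 2\tau(K)-1 .
\end{equation}
For an alternating knot the right side is $-\sigma-1$, where the right-handed
trefoil has signature $\sigma=-2$. She observed that this bound usually fails
to be sharp, even for two-bridge knots. Sharp bounds for those knots come from
knot polynomials and from Khovanov homology \cite{Mu, Ng}. These change under
concordance, whereas (\ref{tau}) gives a single bound for an entire smooth
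concordance class. So the gap could be a weakness of $\tau$, or it could be
filled by other knots in the class. We find the best possible bound.

Call a connected sum of two-bridge knots \emph{minimal} if it has the smallest
determinant among all such sums concordant to it. Each class in the subgroup of
the concordance group generated by two-bridge knots contains exactly one
minimal sum \cite{Li, ACP}.

\begin{theorem}\label{sharp}
Let $J$ be a minimal connected sum of two-bridge knots, or a fibered
alternating knot of square-free determinant. If $K$ is smoothly concordant to
$J$, then
$$
\SL(K)\leq \SL(J),\qquad \TB(K)\leq\TB(J),\qquad b(K)\geq b(J).
$$
\end{theorem}

Some minimality assumption is needed, since non-trivial two-bridge knots can be
slice.

For other alternating knots we obtain an explicit correction to (\ref{tau}).
Let $D$ be a reduced alternating diagram with $n_+(D)$ positive and $n_-(D)$
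negative crossings. At each crossing, one region lies between the two incoming
strands and one between the two outgoing strands. Choose the chessboard coloring
in which these two regions are white at negative crossings and black at positive
ones. Let $G_-(D)$ be the plane graph whose vertices are the white regions and
whose edges pass through the negative crossings in the direction of the strands.
Inside each white region, join the ends of the edges in pairs by disjoint arcs.
Incoming and outgoing ends alternate around the region, so we get a family of
disjoint oriented closed curves. Let $m(D)$ be the largest number of curves
that can be obtained.

\begin{theorem}\label{alt}
Let $J$ be an alternating knot of square-free determinant, or a minimal
connected sum of two-bridge knots, and let $D$ be a reduced alternating diagram
of $J$. Every Legendrian knot $L$ smoothly concordant to $J$ satisfies
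$$
tb(L)+|r(L)|\leq -\sigma(J)-1-2m(D),\qquad
tb(L)\leq -\sigma(J)-1-n_-(D).
$$
\end{theorem}

If $D$ has a negative crossing, then $m(D)\geq1$. Positive knots are
quasipositive, and quasipositive knots attain equality in (\ref{tau}). This gives

\begin{cor}\label{qp}
For $J$ as in Theorem \ref{alt}, the following are equivalent: equality holds
in {\rm(\ref{tau})} for some knot concordant to $J$; $J$ is concordant to a
quasipositive knot; $J$ is positive.
\end{cor}

A bound of the form (\ref{tau}), with any real-valued concordance homomorphism
in place of $\tau$, says only that $\SL\leq-1$ on classes of finite order.
Theorem \ref{torsion} below gives classes of order two and genus one on which
$\SL$ is arbitrarily negative. The maximum of $\SL$ over a concordance class was
considered by Collari \cite{Co}, who computed it for closures of pure braids.
Earlier results on the braid index in a concordance class \cite{FK, FH, KM}
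concern torus knots and other closures of braids containing full twists. We do
not know whether the first and third inequalities of Theorem \ref{sharp} hold
for all alternating knots of square-free determinant.

The proof has two steps. Using the Heegaard Floer homology of the branched
double cover, in all $\Spinc$ structures at once, we show that every
concordance from $J$ to itself acts invertibly on Khovanov homology. The idea of
controlling self-concordances through a spectral sequence was used by Imori,
Sano, Sato and Taniguchi \cite{ISST} for two-bridge torus knots, and by Lobb
\cite{Lo} for the $(4,5)$ torus knot. Together with Ng's bound \cite{Ng}, this
step gives the inequalities for $tb$. To reach the rotation number and the braid
index, we deform $\mathfrak{gl}_N$ homology to Khovanov homology as in
\cite{RW, We}, estimate the degrees of the surviving classes, and let
$N\to\infty$.

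\section{Branched Double Covers and Khovanov--Rozansky Homology}

We begin with the results that we take from the literature.

Links carry a basepoint, and concordances are products near the basepoint. Thus
a concordance is presented by a movie of diagrams which leaves the basepoint
alone. Any two concordant knots are joined by a concordance of this kind. We
write $\Kh$ and $\Khr$ for unreduced and reduced Khovanov homology, and
$\Sigma(D)$ for the branched double cover of the link with diagram $D$. The
groups $\Khr$ and $\HF$ have coefficients in $\F$.

\begin{prop}[\cite{OS1}]\label{ss}
Mark $k$ of the crossings of a diagram $D$, and let $D_v$, $v\in\{0,1\}^k$, be
the diagrams obtained by resolving them. Each $\HF(-\Sigma(D_v))$ has a
filtration whose associated graded group is the limit of a spectral sequence
with $E^2=\Khr(D_v)$, graded by homological degree. If $v'$ is obtained from $v$
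by changing a $0$ to a $1$, then the two-handle map
$\HF(-\Sigma(D_v))\to\HF(-\Sigma(D_{v'}))$ is filtered. It comes from a map of
spectral sequences which is the saddle map on $E^2$.
\end{prop}

This is contained in \cite[Sections 4 and 6]{OS1}; see also \cite{BHL}. Indeed,
the complexes of the $D_v$ are faces of the link surgeries complex of $D$. Apply
the inductive step in the proof of \cite[Theorem 4.1]{OS1} to the unmarked
crossings only. This compares the complex, face by face, with the link surgeries
complex of the marked crossings, whose edge maps are the two-handle maps. We
will not need any compatibility with Reidemeister moves.

If $J$ is alternating, then $\Khr(J)$ and $\HF(-\Sigma(J))$ both have dimension
$\det J$ \cite{MO, OS1}. So $\Sigma(J)$ is an L-space, and the spectral sequence
collapses for every diagram of $J$. Adding a split unknot doubles both
dimensions, so it also collapses for the split union of $J$ with an unlink.

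\begin{prop}[\cite{Li}, {\cite[Sections 2 and 3]{ACP}}]\label{lattice}
A connected sum $J$ of two-bridge knots is minimal if and only if no summand is
slice, no two summands are mirror images, and no summand is concordant to a
$(2,k)$ torus knot of smaller determinant.

Suppose $J$ is minimal, and let $\Lambda$, $\Lambda'$ be the intersection
lattices of the standard negative definite plumbings bounded by $\Sigma(J)$ and
$-\Sigma(J)$. In every embedding of $\Lambda\oplus\Lambda'$ into the diagonal
lattice of the same rank, each summand is the orthogonal complement of the other.
\end{prop}

Now fix $N\geq3$. Let $C_N(D)$ be the equivariant $\mathfrak{gl}_N$ complex of a
diagram $D$, defined by foams \cite{RoW, ETW}. We specialize the ground ring to
$\C[t]$ in such a way that a circle is assigned the algebra
$$
A=\C[t][X]/(X^N-tX^2),\qquad \deg X=2,\quad \deg t=2N-4,
$$
with its unit in degree $1-N$. The complex is a cube of webs. Each crossing has
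its oriented resolution in homological degree $0$. Its resolution with a thick
edge is in homological degree $-1$ for a positive crossing and $+1$ for a
negative one. The module of a web is free over $\C[t]$, and its graded rank is
the MOY polynomial. In homological degree $h$ we shift its grading by
\begin{equation}\label{shift}
(N-1)w(D)-h,
\end{equation}
where $w(D)$ is the writhe.

A dot on an edge of $D$ makes $C_N(D)$ a complex of $A$-modules. Dots on the
same link component give homotopic actions. These $A$-modules are free. Indeed,
before specialization they are finitely generated and free over the ring of
symmetric polynomials in $N$ variables. The circle algebra is then a polynomial
ring finite over that ring, so the Auslander--Buchsbaum formula applies.

A movie induces a chain map which commutes with dots placed away from its moves.
A saddle has degree $N-1$. A concordance, given its Seifert framing, preserves
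both gradings.

At $t=1$ the polynomial $X^N-X^2$ has a double root at $0$ and $N-2$ simple
roots. Let the \emph{zero summand} of the homology of $C_N(D)|_{t=1}$ be the
summand on which all dots act nilpotently.

\begin{prop}[\cite{RW}, {\cite[Theorem C]{MWW}}]\label{split}
The zero summand is isomorphic to the Khovanov homology over $\C$ of the mirror
of $D$, preserving homological degree. Under these isomorphisms, cobordism maps
between zero summands are non-zero multiples of the maps on Khovanov homology.
\end{prop}

The cited results are stated for $\mathfrak{gl}_2$ homology, which agrees with
Khovanov homology, including cobordism maps up to sign \cite{BHPW}.

For a knot $K$, let $\widetilde C_N(K)$ be the quotient of $C_N(D)$ by the dot
$X$ at the basepoint, with the grading shifted by $N-1$. This is a complex of
free graded $\C[t]$-modules, and up to homotopy it depends only on $K$. At $t=0$
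it computes the reduced Khovanov--Rozansky homology. Its graded Euler
characteristic is $P_K(q^N,q)$, where $P_K(a,q)$ is the HOMFLY polynomial:
$$
a^{-1}P_+-aP_-=(q^{-1}-q)P_0,\qquad P_{\rm unknot}=1 .
$$

\section{Self-Concordances of Alternating Knots}

In this section and the next, $J$ is a knot as in Theorem \ref{alt}. Note that
its mirror image $\ov J$ satisfies the same hypothesis.

\begin{prop}\label{rigid}
Every concordance from $J$ to itself induces an automorphism of $\Kh(J;\C)$.
\end{prop}

\begin{proof}
Let $Y=-\Sigma(J)$, and let $W$ be the cobordism from $Y$ to $Y$ given by the
double cover branched along the concordance $S$. It is a $\Z/2$-homology
cobordism, so $H^2(W)$ has odd order.

\smallskip\noindent\emph{Step 1: the map $\widehat F_W$ on $\HF(Y)$, summed over
all $\Spinc$ structures, is invertible.}
The image $M$ of $H^2(W)$ in $H^2(Y)\oplus H^2(Y)$ has order $\det J$ and is
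isotropic for the linking form $-\lambda\oplus\lambda$. We claim that $M$ is the
graph of an automorphism.

If $\det J$ is square-free, then $\lambda(x,x)=0$ only for $x=0$. Thus $M$ meets
both factors trivially, and the claim follows. If $J$ is a minimal sum, close up
$W$ with the two plumbings to get a negative definite manifold $Z$. By
Donaldson's theorem and Proposition \ref{lattice}, the lattice of each plumbing
$Q$ is primitive in that of $Z$. Hence $H^2(Z)\to H^2(Q)\to H^2(\partial Q)$ is
onto. This map factors through $H^2(W)$, so $M$ maps onto both factors, and
again the claim follows.

Each $\Spinc$ structure on $W$ induces an isomorphism between the corresponding
one-dimensional summands of $\HF(Y)$, since $W$ is a rational homology cobordism
between L-spaces \cite{OS2}. A pair of $\Spinc$ structures on the two ends which
extends over $W$ has an odd number of extensions. By the claim, $\widehat F_W$
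is therefore a permutation matrix.

\smallskip\noindent\emph{Step 2: reduction to a single cube.}
Isotope $S$ so that it consists of $n$ births, then a collection of disjoint
bands, and then $n'$ deaths. Let $L_0$ and $L_1$ be the links just before and
just after the bands. They are split unions of $J$ with unlinks. Choose $n$
further bands on $L_0$ which cancel the births, turning $L_0$ into a knot $J_0$
isotopic to $J$. Similarly, choose $n'$ bands on $L_1$ which turn it into a knot
$J_1$ isotopic to $J$, and whose reverses cancel the deaths.

By general position we may take all the bands disjoint. After shrinking them,
each is a planar saddle in one common diagram. Replace each saddle by a marked
crossing. We can choose these crossings so that the three compositions of saddles
$$
\pi\colon L_0\to J_0,\qquad \phi\colon L_0\to L_1,\qquad \iota\colon J_1\to L_1
$$
only change $0$-resolutions to $1$-resolutions. Use the same letters for the maps
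on $\Khr$, and write $\hat\pi,\hat\phi,\hat\iota$ for the two-handle maps on
$\HF$. The spectral sequences of all four links collapse. By Proposition
\ref{ss}, the maps $\hat\pi,\hat\phi,\hat\iota$ are filtered, with associated
graded maps $\pi,\phi,\iota$.

Let $\beta\colon\Khr(J)\to\Khr(L_0)$ and $\epsilon\colon\Khr(L_1)\to\Khr(J)$ be
induced by the parts of $S$ before and after its bands. Then $S$ induces
$\epsilon\phi\beta$. The maps $\pi\beta$ and $\epsilon\iota$ are induced by
isotopies, so they are invertible. In the same way, the one-handle and
three-handle maps satisfy $\widehat F_W=\hat\epsilon\hat\phi\hat\beta$, and
$\hat\pi\hat\beta$ and $\hat\epsilon\hat\iota$ are invertible.

\smallskip\noindent\emph{Step 3: comparison of the filtrations.}
The group $\HF(Y\#^n S^1\times S^2)$ is a free module of rank $\det J$ over the
exterior algebra on $H_1/\mathrm{Tors}$, and likewise for $n'$. Each of our three
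two-handle cobordisms has finite first homology. By equivariance of cobordism
maps \cite{OS3}, both $\hat\pi$ and $\hat\phi$ vanish on the image of the
$H_1$-action, and the images of $\hat\iota$ and $\hat\phi$ are killed by that
action. The map $\hat\pi$ is onto and $\hat\iota$ is injective. Counting
dimensions, we get $\ker\hat\pi\subset\ker\hat\phi$ and
$\operatorname{im}\hat\phi\subset\operatorname{im}\hat\iota$. Hence
$$
\hat\phi=\hat\iota\,\hat g\,\hat\pi
$$
for a unique map $\hat g\colon\HF(-\Sigma(J_0))\to\HF(-\Sigma(J_1))$. By Step 1,
$\hat g$ is invertible.

Since $\pi$ is onto, $\hat\pi$ maps each filtration level onto the corresponding
level. Since $\iota$ is injective, an element lies in a given level exactly when
its image under $\hat\iota$ does. It follows that $\hat g$ is filtered. All our
saddles are oriented, so the diagrams of $J_0$ and $J_1$ have the same number of
negative crossings. Corresponding filtration levels thus have the same dimension,
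determined by $\Khr(J)$. The injective map $\hat g$ must then be bijective on
each level, so its associated graded map $g$ is invertible. We conclude that
$$
\epsilon\phi\beta=(\epsilon\iota)\,g\,(\pi\beta)
$$
is an automorphism of $\Khr(J)$.

The unreduced complex is an extension of the reduced complex by itself,
compatibly with the map of $S$. So $S$ acts invertibly on $\Kh(J;\F)$. Its
mapping cone over $\Z$ therefore has finite homology, and $S$ acts invertibly on
$\Kh(J;\C)$.
\end{proof}

\section{Deformations and Legendrian Knots}

We now prove Theorems \ref{sharp} and \ref{alt}. For a knot $K$, let $F_N(K)$ be
the homology of $\widetilde C_N(K)$ modulo its $\C[t]$-torsion. This is a
finitely generated free graded module. Since $t-1$ acts injectively on the
homology and invertibly on its torsion,
\begin{equation}\label{one}
F_N(K)/(t-1)=H_*\big(\widetilde C_N(K)|_{t=1}\big).
\end{equation}
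Let $\mu_N(K)$ be the smallest degree of a non-zero homogeneous element of
$F_N(K)$, in any homological degree.

\begin{prop}\label{summand}
If $K$ is concordant to $J$, then $F_N(J)$ is a graded direct summand of
$F_N(K)$. In particular, $\mu_N(K)\leq\mu_N(J)$.
\end{prop}

\begin{proof}
Compose a concordance from $J$ to $K$ with one from $K$ to $J$, and let $f$ be
the resulting $A$-linear endomorphism of the complex of $J$. At $t=1$ we have
$A=\C[X]/(X^2)\times\C^{N-2}$, and the complex splits accordingly. The first
factor is a bounded complex of free $\C[X]/(X^2)$-modules, whose homology is the
zero summand. By Propositions \ref{split} and \ref{rigid}, $f$ is a
quasi-isomorphism of this factor, and hence a homotopy equivalence. It remains
one modulo $X$, and the other factors vanish modulo $X$.

By (\ref{one}), $f$ is thus invertible on $F_N(J)/(t-1)$. So it is injective on
the free module $F_N(J)$. Each degree of $F_N(J)$ is finite-dimensional and is
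preserved by $f$, so $f$ is an automorphism of $F_N(J)$. It factors through
$F_N(K)$.
\end{proof}

\begin{prop}\label{limit}
If $K$ is concordant to $J$, then
$\displaystyle \SL(K)+1\leq\liminf_{N\to\infty}\frac{\mu_N(J)}{N}$.
\end{prop}

\begin{proof}
By Bennequin \cite{Be}, $\SL(K)=w-n$ for some closed braid representing $K$,
with $n$ strands and writhe $w$. Let $c$ be its number of crossings. We estimate
degrees as in Wu's work \cite{Wu}. The MOY polynomial of a resolution is the
quantum trace, on $(\C^N)^{\otimes n}$, of a product of at most $c$ operators
whose matrix entries involve only $q^{-1}$, $1$ and $q$. Its exponents are
therefore at least $-n(N-1)-c$. By (\ref{shift}), all of $\widetilde C_N(K)$
lies in degrees at least $(N-1)(w-n+1)-2c$. Hence
$$
(N-1)(\SL(K)+1)-2c\leq\mu_N(K)\leq\mu_N(J).
$$
Divide by $N$ and let $N\to\infty$.
\end{proof}

It remains to find elements of low degree in $F_N(J)$.

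\begin{prop}\label{low}
For a reduced alternating diagram $D$ of $J$,
$$
\mu_N(J)\leq (N-1)\big(-\sigma(J)-2m(D)\big)+2m(D)-2n_-(D).
$$
\end{prop}

\begin{proof}
Write $m=m(D)$ and $n=n_-(D)$. Draw $D$ with a black unbounded region. Let $f$ be
the number of white regions, and let $f_0$ be the number of those which meet no
negative crossing. Let $D_-$ be obtained from $D$ by taking the oriented
resolution of every positive crossing.

We first build $D_-$ from a simpler diagram. Choose $m$ curves as in the
definition of $m(D)$, passing through $k_1,\dots,k_m$ crossings, so that
$\sum k_i=n$. Replace each curve by two parallel strands which cross at these
crossings. This gives disjoint diagrams of the closed two-strand braids
$\sigma_1^{-k_i}$. Let $D'$ be their union with the boundary circles of the $f_0$
remaining white regions.

A white region containing $j\geq1$ of the chosen arcs is cut by them into $j+1$
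pieces. In a piece adjacent to $i$ arcs, $D'$ has $i$ strands which follow those
arcs, and $D_-$ has $i$ strands which follow the boundary of the region. The two
pictures differ by $i-1$ oriented saddles. This makes $2j-(j+1)=j-1$ saddles in
the region. In total, $D_-$ is obtained from $D'$ by $n-f+f_0$ saddles.

For all three diagrams the top homological degree is $n$. It consists of the
single web with a thick edge at every negative crossing and the oriented
resolution at every positive one. We have chain maps
\begin{equation}\label{maps}
C_N(D')\longrightarrow C_N(D_-)\longrightarrow C_N(D).
\end{equation}
The first is given by the saddles. The second is the inclusion of a subcomplex;
it has degree $(N-1)n_+(D)$ and is bijective in homological degree $n$.

The top web of the closure of $\sigma_1^{-k}$ is a thick circle with $k$ digons.
By the digon relation, its module is generated under the action of dots by one
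element, of degree $-2(N-2)-k$. Thus the top chain group of $D'$ is generated
under dots by one homogeneous element. Let $z$ be its image under (\ref{maps}).
It is a cycle, since it lies in the top homological degree. We claim that it
gives a non-zero element of $F_N(J)$.

Set $t=1$, and let $V$ be the zero summand of the homology of $D$ in homological
degree $n$. We use Proposition \ref{split}. In Khovanov's complex, the top
resolution of the mirror of $D$ consists of the $f$ circles bounding the white
regions. Since $D$ is reduced, every differential into this resolution splits a
circle, so $1\otimes\dots\otimes1$ is not a boundary. Hence $V\neq0$.

In the corresponding resolution of $D'$, a white region with $j\geq 1$ arcs
contains $j$ circles, and our $j-1$ saddles turn them into one. All these saddles
are therefore merges, which are surjective on the top chain groups. So the first
map in (\ref{maps}) is onto on zero summands in homological degree $n$. The
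second map is onto there as well, because it is onto on the top homology and
commutes with dots. On the homology of the knot $J$, every dot acts as $X$. It
follows that the component of $z$ in $V$ generates $V$ over $\C[X]$. As $X$ is
nilpotent on $V\neq0$, the class of $z$ is not divisible by $X$. In the top
homological degree, reduced homology is the quotient of unreduced homology by
$X$. By (\ref{one}), the claim follows.

Finally, we add up the degree of the generator, the degrees of the saddles, the
shift (\ref{shift}), and the shift in the definition of $\widetilde C_N$:
\begin{align*}
\deg z&=-2m(N-2)-n-f_0(N-1)+(n-f+f_0)(N-1)\\
&\qquad+(N-1)(n_+(D)-n)-n+(N-1)\\
&=(N-1)(n_+(D)-f+1-2m)+2m-2n .
\end{align*}
By Traczyk's formula \cite{Tr}, $\sigma(J)=f-n_+(D)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
The first inequality follows from Propositions \ref{limit} and \ref{low}. For the
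second, let $K$ be the knot type of $L$. Ng \cite{Ng} proved that
$$
\TB(K)\leq\min\{j-i:\Kh^{i,j}(K;\C)\neq0\},
$$
and that for an alternating knot both sides equal $-\sigma-1-n_-(D)$. By
Proposition \ref{rigid}, $\Kh(J;\C)$ is a bigraded summand of $\Kh(K;\C)$. Hence
$\TB(K)\leq\TB(J)=-\sigma(J)-1-n_-(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have just shown that $\TB(K)\leq\TB(J)$. For the other two inequalities, it
suffices to find a closed braid for $J$, with $s$ strands and writhe $w$, such
that
\begin{equation}\label{both}
\SL(K)\leq w-s,\qquad \SL(\ov K)\leq -w-s .
\end{equation}
Indeed, $w-s\leq\SL(J)$. Moreover, a minimal braid for $K$ shows that
$\SL(K)+\SL(\ov K)\geq-2b(K)$, so (\ref{both}) gives $b(K)\geq s\geq b(J)$.

Suppose first that $J$ is a minimal sum of two-bridge knots, and let $N\geq6$ be
even. By Rasmussen \cite{Ra1, Ra2}, the homology of $\widetilde C_N(J)|_{t=0}$ has
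dimension $\det J$. The degree of $t$ is divisible by $4$, so the complex at
$t=1$ is still graded by $\Z/4$. Evaluating its Euler characteristic at
$q=\sqrt{-1}$ and using (\ref{one}), we get
$$
\operatorname{rank}F_N(J)\geq|P_J(\pm1,\sqrt{-1})|=\det J .
$$
The homology of $\widetilde C_N(J)$ therefore has no torsion, and $F_N(J)/t$ is
the whole homology at $t=0$. In particular, $\mu_N(J)$ is at most the lowest
exponent of $P_J(q^N,q)$. If $e$ and $E$ are the lowest and highest exponents of
$a$ in $P_J$, this gives $\mu_N(J)\leq Ne+O(1)$. Proposition \ref{limit}, applied
to $J$ and to $\ov J$, now yields
$$
\SL(K)\leq e-1,\qquad \SL(\ov K)\leq -E-1 .
$$
Murasugi \cite{Mu} showed that the Morton--Franks--Williams inequality is sharp
for two-bridge knots, and this property passes to connected sums. So a minimal
braid for $J$ has $e=w-s+1$ and $E=w+s-1$, which proves (\ref{both}).

Now let $J$ be fibered and alternating, with a reduced alternating diagram $D$ of
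writhe $w$ and with $s$ Seifert circles. By Yamada \cite{Ya}, $J$ is a closed
braid with $s$ strands and writhe $w$. Keep the notation $n$, $f$, $D_-$ from the
proof of Proposition \ref{low}, and let $k$ be the number of connected components
of $G_-(D)$. These components are the plane duals of the components of the
Seifert graph of $D_-$. Euler's formula gives $s+f=n+2k$.

Since $J$ is fibered, every block of the Seifert graph of $D$ has two vertices
\cite{Cr}. The blocks of $G_-(D)$ are therefore cycles, and there are $n-f+k$ of
them. Two of these cycles share at most one vertex, so they do not cross. Thus
$m(D)\geq n-f+k$, and Theorem \ref{alt} gives
$$
\SL(K)\leq n_+(D)-f-2(n-f+k)=w-s .
$$
The same argument for the mirror image completes (\ref{both}).
\end{proof}

\noindent{\bf Example 1.} The bounds of Theorem \ref{alt} can be sharp for knots
not covered by Theorem \ref{sharp}. Let $J$ be the pretzel knot with three
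columns of $p_1,p_2,p_3$ negative crossings, where the $p_i$ are odd and
$p_1p_2+p_2p_3+p_3p_1$ is square-free. Put $p=p_1+p_2+p_3$. The graph $G_-(D)$ is
a triangle whose sides have multiplicities $p_i$. It splits into $(p-3)/2$ curves
of length two and one of length three. Since $\sigma(J)=2$, every Legendrian knot
concordant to $J$ has $tb+|r|\leq-p-2$ and $tb\leq-p-3$. A representative of $J$
with $tb=-p-3$ has odd rotation number, so it attains both bounds. In comparison,
(\ref{tau}) gives only $tb+|r|\leq-3$.

\section{An Application: classes of order two}

We finish with classes on which every real-valued concordance homomorphism
vanishes. Let $J_n$ be the two-bridge knot with Conway notation $(2n,2n)$; thus
$J_1$ is the figure-eight knot. The knot $J_n$ is amphichiral and has genus one.
Its determinant $4n^2+1$ is not a square, so it has order two in the concordance
group.

\begin{theorem}\label{torsion}
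Let $n_1,\dots,n_l$ be distinct positive integers with sum $n$. If $K$ is
smoothly concordant to $J=J_{n_1}\#\dots\#J_{n_l}$, then
$$
\SL(K)\leq-2n-1,\qquad b(K)\geq2n+1 .
$$
Both bounds are attained by $J$.
\end{theorem}

\begin{proof}
The summands are not slice, have distinct determinants, and have signature zero.
By Proposition \ref{lattice}, $J$ is minimal. In the standard diagram of
$J_{n_i}$, the negative crossings form one twist region with antiparallel
strands. They contribute $2n_i$ parallel edges to $G_-$, which pair up into $n_i$
curves. So the connected sum diagram $D$ has $m(D)\geq n$ and $n_-(D)=2n$.

Theorem \ref{alt} gives $\SL(K)\leq-2n-1$. The same holds for $\ov K$, and hence
$b(K)\geq2n+1$. For $J$ itself, $\SL(J)\geq\TB(J)=-2n-1$. Finally, (\ref{both})
with $K=J$ gives $2b(J)\leq-\SL(J)-\SL(\ov J)=4n+2$.
\end{proof}

\noindent{\bf Example 2.} No Legendrian knot concordant to the figure-eight knot
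has $tb+|r|>-3$, although the connected sum of any two such knots is slice.

\end{document}
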